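\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\s}{\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Braid groups without geodesic automatic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $n\geq 6$ the braid group $B_n$ has no automatic structure
consisting of geodesics over the Artin generators. In fact it has no geodesic
combing over these generators at all, even if regularity is dropped and
fellow travelling is allowed to be asynchronous.

We also prove that for $n\geq 4$ the group $B_n$ is not shortlex automatic for
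any ordering of the Artin generators, and has no geodesic biautomatic structure
over them. It follows that a simply laced Artin group is shortlex automatic over
its standard generators precisely when its diagram has no subdiagram of
type $A_3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $B_n$ be the braid group on $n$ strands,
\[
B_n=\Big\langle \s_1,\ldots,\s_{n-1}\ \Big|\
\begin{array}{ll}
\s_i\s_j\s_i=\s_j\s_i\s_j & (|i-j|=1)\\
\s_i\s_j=\s_j\s_i & (|i-j|>1)
\end{array}\Big\rangle .
\]
We prove two theorems about it. In both, words and geodesics are taken over the
Artin generators $\s_i$ and their inverses.

\begin{theorem}
\label{thm:main}
For $n\geq 6$ the group $B_n$ has no combing by geodesics. In particular, it has
no automatic structure, synchronous or asynchronous, whose words are all
geodesic.
\end{theorem}

\begin{theorem}
\label{thm:four}
Let $n\geq 4$.
\begin{itemize}
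\item[(i)] No combing of $B_n$ by geodesics both has unique representatives and
is closed under taking subwords. In particular, $B_n$ is not shortlex automatic
for any ordering of the letters $\s_i^{\pm1}$.
\item[(ii)] The group $B_n$ has no bicombing by geodesics, and hence no
biautomatic structure whose words are all geodesic.
\end{itemize}
\end{theorem}

Combings and bicombings are defined in Section~\ref{sec:notation}. We ask only
that paths with nearby endpoints be close in the Hausdorff metric, and we impose
no condition of regularity.

Thurston proved that the braid groups are biautomatic \cite[Chapter~9]{ECHLPT}.
Automaticity does not depend on the generating set, but the existence of a
geodesic structure does. Over Garside's simple elements there is a geodesic
biautomatic structure, due to Charney \cite{Charney}, and the set of all
geodesics is regular \cite{CharneyMeier}. Over the Artin generators the length
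of a braid is its minimal crossing number, and a geodesic automatic structure
would find a diagram with the fewest crossings in quadratic time, for each
fixed $n$. Berger \cite{Berger} solved this minimisation problem for $n=3$,
while Paterson and Razborov \cite{PR} showed that recognising minimal diagrams
is co-NP-complete when $n$ is part of the input.

Sabalka \cite{Sabalka} showed that the geodesics of $B_3$ form a regular
language. Holt and Rees \cite{HR12} proved that every Artin group of large type,
and so in particular $B_3$, is shortlex automatic over its standard generators,
and they extended this to a wider class in \cite{HR13}. Geodesics can be found in
quadratic time in all Artin groups whose diagrams have no subdiagram of type
$A_3$ or $B_3$ \cite{BCHMR}. None of these results applies to braids on four or
more strands; for computations of growth in that range see \cite{Fromentin}.
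To our knowledge it has been open whether these braid groups are shortlex
automatic, or geodesically automatic, over the Artin generators.
Theorem~\ref{thm:four} answers the first question for every $n$.
Theorem~\ref{thm:main} answers the second for every $n$ other than $4$ and $5$.
We do not know whether $B_4$ or $B_5$ has a geodesic automatic structure.

The theorems carry over to other Artin groups. By a subdiagram we mean a full
subgraph of the Coxeter diagram, and an Artin group is \emph{simply laced} if
every pair of standard generators has label $2$ or $3$.

\begin{corollary}
\label{cor:artin}
Let $G$ be a finitely generated Artin group, with its standard generators.
\begin{itemize}
\item[(i)] If the diagram of $G$ has a subdiagram of type $A_5$, then the
conclusions of Theorem~\ref{thm:main} hold for $G$. If it has one of type $A_3$,
then those of Theorem~\ref{thm:four} hold for $G$.
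\item[(ii)] If $G$ is simply laced, then it is shortlex automatic for some
ordering of its generators and their inverses if and only if its diagram has no
subdiagram of type $A_3$. In particular, $B_n$ is shortlex automatic over the
Artin generators if and only if $n\leq 3$.
\end{itemize}
\end{corollary}

The proofs are elementary. Our lower bounds on length come from counting
crossings between pairs of strands and from deleting strands. These are
standard devices, and bounds of this kind are used for instance in \cite{PR}.
The new ingredient is a choice of neighbouring braids whose geodesics have to
carry out two long commuting operations in opposite orders.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:crossings}
collects the facts about crossings that we need. In Section~\ref{sec:phases} we
colour six strands red and blue, and cut a word into phases according to how
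the colours are interleaved. Section~\ref{sec:proofs} begins with
Theorem~\ref{thm:details}, an explicit form of Theorem~\ref{thm:main}, and proves
all the results above. The descriptions of geodesics on which those proofs rest
are Propositions~\ref{prop:x}--\ref{prop:four}, which come last.

The following example shows how geodesics can impose an order on commuting
operations.

\begin{example}
\label{eg:order}
In a geodesic for $\s_1^k\s_3^k\in B_4$ the two twists can be interleaved in any
way. Now put $t=\s_1^{-1}\s_3$. Then
\[
\s_2=(\s_2\s_1)^{-1}\s_1(\s_2\s_1),\qquad
t\s_2t^{-1}=(\s_2\s_1)^{-1}\s_3(\s_2\s_1),
\]
so $\s_2$ commutes with $t\s_2t^{-1}$, and therefore
\begin{equation}
\label{eq:two_sided}
\s_2^k\,t\,\s_2^k=t\cdot\s_2^k\,t^{-1}\s_2^k\cdot t .
\end{equation}
For even $k$, the word on the left twists strands $2$ and $3$ and then strands
$1$ and $4$. The word on the right performs these twists in the other order, but
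it is four letters longer. We shall see in Lemma~\ref{lem:order} that no
geodesic for this braid starts the twist of strands $1$ and $4$ before finishing
that of strands $2$ and $3$.

Equation \eqref{eq:two_sided} shows that the forced order can be reversed by
moving both ends of the path a distance $2$. With six strands we shall reverse
it by moving only the terminal vertex.
\end{example}

\section{Notation}
\label{sec:notation}

A \emph{word} is a string of letters $\s_i^{\pm1}$, and a \emph{subword} is a
string of consecutive letters in it. The letters $\s_i$ are \emph{positive},
their inverses are \emph{negative}, and a word is positive if all its letters
are. We write $|w|$ for the length of $w$, and call $w$ \emph{geodesic} if no
shorter word represents the same braid. When no confusion can result, we use the
same symbol for a word and its braid. The distance $d(g,h)$ is the length of a
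geodesic for $g^{-1}h$.

For a braid $g$ and a word $w$, let $P(g,w)$ be the set of braids $gw'$, where
$w'$ runs over the prefixes of $w$, and put $P(w)=P(1,w)$. Let $L$ be a set of
words containing at least one representative of each element. We call $L$ a
\emph{combing} if there is a constant $K$ such that $P(v)$ and $P(w)$ are at
Hausdorff distance at most $K$ whenever $v,w\in L$ and $d(v,w)\leq 1$. We call
it a \emph{bicombing} if the same holds for $P(g,v)$ and $P(h,w)$ whenever
$v,w\in L$, $d(g,h)\leq 1$ and $d(gv,hw)\leq 1$. In either definition, if the
bound $1$ is replaced by an integer $r\geq 1$, then the Hausdorff distance is at
most $rK$. These definitions apply to any group with a finite generating set.

By the fellow traveller property, the language of a synchronous or asynchronous
automatic structure is a combing, and that of a biautomatic structure is a
bicombing \cite[Chapters~2 and~7]{ECHLPT}. Given an ordering of the letters, the
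\emph{shortlex} representative of an element is its lexicographically least
geodesic. The group is \emph{shortlex automatic} if these representatives form
the language of an automatic structure. Subwords of shortlex representatives are
again shortlex representatives.

We regard a word as a braid diagram, in which $\s_i^{\pm1}$ is a crossing of the
strands currently in positions $i$ and $i+1$, counted from the left.
\emph{Strand $i$} always means the strand that \emph{starts} in position $i$.

\section{Crossings and geodesics}
\label{sec:crossings}

\subsection{Pairs of strands}

Let $e_{ij}(w)$ be the number of positive crossings of strands $i$ and $j$ in
$w$, minus the number of negative ones. It is unchanged by the defining
relations and by free reduction, so it is a function on $B_n$. Appending a
letter changes exactly one of these numbers, and changes it by $1$. Hence, for
any set $E$ of pairs of strands,
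\begin{equation}
\label{eq:lipschitz}
\Big|\sum_{\{i,j\}\in E}e_{ij}(g)-\sum_{\{i,j\}\in E}e_{ij}(h)\Big|\leq d(g,h).
\end{equation}

\begin{definition}[Coherent words]
A word is \emph{coherent} if no pair of strands has both a positive and a
negative crossing in it.
\end{definition}

\begin{lemma}
\label{lem:coherent}
A coherent word $w$ is geodesic. In any geodesic for the same braid, each pair
of strands crosses the same number of times as in $w$, and with the same sign.
\end{lemma}
\begin{proof}
In every word for this braid, strands $i$ and $j$ cross at least $|e_{ij}(w)|$
times, with equality only if all their crossings have the same sign. The word
$w$ attains all these bounds at once, so every geodesic does too.
\end{proof}

\begin{lemma}
\label{lem:order}
Let $k>0$ be even, and let $t=\s_1^{-1}\s_3$. In a geodesic of $B_4$ for either of the
braids $\s_2^kt^{\pm1}\s_2^k$, strands $2$ and $3$ cross $k$ times, as do
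strands $1$ and $4$. All these crossings are positive, and those of strands $2$
and $3$ precede those of strands $1$ and $4$.
\end{lemma}
\begin{proof}
The given word is coherent. By Lemma~\ref{lem:coherent}, in a geodesic the pairs
$\{2,3\}$ and $\{1,4\}$ cross as stated, the pairs $\{1,2\}$ and $\{3,4\}$ cross
once each, and the pairs $\{1,3\}$ and $\{2,4\}$ never cross. So strand $1$ is
always to the left of strand $3$, and strand $2$ is always to the left of
strand $4$.

When strands $1$ and $4$ first cross they are adjacent, so strand $2$ is to the
left of both. It has therefore already made its only crossing with strand $1$.
From then on strand $1$ lies between strands $2$ and $3$, and they cannot cross
again.
\end{proof}

\subsection{Deleting strands}

Let $I$ be a set of $m$ strands. Deleting the other strands from the diagram of
$w$ gives a word $w|_I$ over the generators of $B_m$. Its letters correspond, in
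order and with the same signs, to the crossings of $w$ between two strands of
$I$. The braid represented by $w|_I$ depends only on $I$ and the braid
represented by $w$.

\begin{lemma}
\label{lem:convex}
Let $m\leq n$. A geodesic of $B_n$ that represents an element of the subgroup
$B_m=\langle\s_1,\ldots,\s_{m-1}\rangle$ involves only the generators of $B_m$.
\end{lemma}
\begin{proof}
Let $w$ be such a geodesic and let $I=\{1,\ldots,m\}$. Then $w|_I$ represents the
same element as $w$, so it cannot be shorter. Thus no strand outside $I$ takes
part in a crossing.
\end{proof}

We shall use Garside's theorem \cite{Garside} that two positive words represent
the same braid only if one can be obtained from the other by repeatedly
replacing one side of a defining relation by the other side.

\begin{definition}[Rigid words]
A positive word is \emph{rigid} if none of its subwords is a side of a defining
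relation.
\end{definition}

By Garside's theorem, a rigid word is the only positive word for its braid.

\begin{lemma}
\label{lem:three}
Let $\{i,j\}=\{1,2\}$, let $k\geq 2$, and let $w$ be one of the words
$\s_i^{-1}\s_j^k$ and $\s_i^{-1}\s_j^3\s_i^k$. If $w'$ represents the same
element of $B_3$ as $w$, and $|w'|=|w|$, then $w'$ and $w$ have the same last
$k-1$ letters.
\end{lemma}
\begin{proof}
Let $\Delta=\s_1\s_2\s_1=\s_2\s_1\s_2$. The braid $\Delta w$ is represented by
$z=\s_i\s_j^{k+1}$ in the first case and by $z=\s_i\s_j^4\s_i^k$ in the second.
In both cases $z$ is rigid, and its last $k$ letters are those of $w$.

Since $w'$ has the same length and exponent sum as $w$, it has exactly one
negative letter. Write $w'=w_1\s_a^{-1}w_2$ with $w_1,w_2$ positive, and let
$b=3-a$. Conjugation by $\Delta$ interchanges $\s_1$ and $\s_2$, and
$\Delta\s_a^{-1}=\s_a\s_b$. So $\Delta w'$ is represented by the positive word
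$\overline{w}_1\s_a\s_bw_2$, where $\overline{w}_1$ is $w_1$ with the two
generators interchanged. This word must be $z$, letter for letter. The last $k$
letters of $z$ are all equal, so they do not contain the subword $\s_a\s_b$.
Hence the suffix $w_2$ of $z$ has length at least $k-1$.
\end{proof}

\section{Red and blue strands}
\label{sec:phases}

In this section we work in $B_6$. Colour strands $2$ and $5$ red, and strands
$1,3,4,6$ blue. A crossing is \emph{red} or \emph{blue} if both its strands have
that colour, and \emph{mixed} otherwise. Put $\rho=e_{25}$, and let $\beta$ be
the sum of the $e_{ij}$ over the six pairs of blue strands. The \emph{blue word}
of $w$ is $w|_{\{1,3,4,6\}}$, a word over the generators $\s_1,\s_2,\s_3$ of
$B_4$.

\begin{definition}[States and phases]
The \emph{state} reached after a prefix of a word is the pair $(p,q)$, where $p$
and $q$ are the numbers of blue strands to the left of the leftmost and the
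rightmost red strand respectively. Thus $0\leq p\leq q\leq 4$, and the initial
state is $(1,3)$. The \emph{width} of $(p,q)$ is $q-p$. The states $(0,0)$,
$(0,4)$ and $(4,4)$ are called \emph{open}.

If a word has $m$ mixed crossings, then removing those letters cuts it into
$m+1$ possibly empty subwords, which we call its \emph{phases}.
\end{definition}

A mixed crossing changes exactly one of $p$ and $q$, and changes it by $1$. The
other crossings leave the state unchanged, so each phase has a well defined
state.

For $k\geq 1$ define
\[
V=\s_2^3\s_3^3\s_4^3\s_3^3\,(\s_2^2\s_3^2\s_4^2\s_3^2)^k,\qquad N=|V|=8k+12,
\]
and let $V'$ be obtained from $V$ by lowering every index by $1$. The word $V'$
is rigid, because adjacent letters have indices differing by at most $1$ and
every maximal power in it has exponent at least $2$.

\begin{lemma}
\label{lem:phases}
Let $w$ be a word over the generators of $B_6$.
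\begin{itemize}
\item[(i)] A phase of $w$ that contains a red crossing has a state of width $0$.
\item[(ii)] If the blue word of $w$ is $V'$, then a phase whose state is not
open contains at most $9$ blue crossings.
\end{itemize}
\end{lemma}
\begin{proof}
The width is the number of blue strands between the two red ones, and strands
can cross only when they are adjacent. This gives (i).

Suppose that a phase has a state $(p,q)$ that is not open. Then one of $p,q$,
say $i$, lies in $\{1,2,3\}$. Throughout the phase a red strand separates the
$i$-th blue strand from the $(i+1)$-th. So the blue crossings of the phase form
a subword of $V'$ that does not involve $\s_i$. The longest subwords of $V'$ that
avoid $\s_1$, $\s_2$ and $\s_3$ have lengths $9$, $3$ and $7$ respectively.
\end{proof}

We can now introduce the two braids used for Theorem~\ref{thm:main}. They are
given by the words
\begin{align*}
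x_k&=\s_2\s_3\cdot\s_4^k\cdot\s_3^{-1}\s_2^{-1}\s_1^{-1}\s_5\cdot V,\\
y_k&=\s_1^{-1}\s_5\cdot V\cdot\s_1\s_2\s_5^{-1}\s_4^{-1}\cdot\s_3^k .
\end{align*}
In each word the displayed $k$-th power consists of red crossings, the letters
of $V$ are blue crossings, and the remaining six letters are mixed. So both
words have length $k+N+6$ and blue word $V'$, and both satisfy $\rho=k$ and
$\beta=N$. The final state of $x_k$ is $(0,4)$ and that of $y_k$ is $(2,2)$.
These final states depend only on the braids.

\begin{lemma}
\label{lem:close}
In $B_6$ we have $y_k=x_k\cdot\s_1\s_2\s_5^{-1}\s_4^{-1}$.
\end{lemma}
\begin{proof}
Put $u=\s_1^{-1}\s_5$, $s=\s_1\s_2\s_5^{-1}\s_4^{-1}$, $c=\s_1\s_2\s_3\s_4$, and
\[
h=\s_1\s_2\s_3\cdot\s_5^{-1}\s_4\s_5\cdot\s_3^{-1}\s_2^{-1}\s_1^{-1}.
\]
The commutation relations give $uhu^{-1}=\s_2\s_3\s_4\s_3^{-1}\s_2^{-1}$, so
$x_k=uh^kV$. Together with $\s_4^{-1}\s_3\s_4=\s_3\s_4\s_3^{-1}$ they also give
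$h=s\s_3s^{-1}$. Finally, $\s_5^{-1}\s_4\s_5=\s_4\s_5\s_4^{-1}$ gives
$h=c\s_5c^{-1}$. Since $c\s_ic^{-1}=\s_{i+1}$ for $i=1,2,3$, it follows that $h$
commutes with $\s_2$, $\s_3$ and $\s_4$, and hence with $V$. Therefore
\[
x_ks=uVh^ks=uVs\s_3^k=y_k.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

We shall deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}
\label{thm:details}
Let $n\geq 6$ and $k\geq 7$. Then $d(x_k,y_k)\leq 4$ in $B_n$. However, if $v$ is
any geodesic for $x_k$ and $w$ is any geodesic for $y_k$, then some element of
$P(v)$ is at distance at least $k$ from every element of $P(w)$.
\end{theorem}

The proofs of this theorem and of Theorem~\ref{thm:four} use
Propositions~\ref{prop:x}--\ref{prop:four}, which are established at the end of
the section.

\begin{proof}[Proof of Theorems~\ref{thm:details} and~\ref{thm:main}]
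The bound on $d(x_k,y_k)$ is given by Lemma~\ref{lem:close}. By
Lemma~\ref{lem:convex}, the words $v$ and $w$ are geodesics of $B_6$.
Proposition~\ref{prop:x} provides $g\in P(v)$ with $\rho(g)=k$ and
$\beta(g)\leq 27$. By Proposition~\ref{prop:y}, every $h\in P(w)$ satisfies
$\rho(h)=0$ or $\beta(h)\geq N-9$. So \eqref{eq:lipschitz} gives
\[
d(g,h)\geq\min\{k,\,N-36\}=\min\{k,\,8k-24\}=k .
\]
This proves Theorem~\ref{thm:details}.

If $B_n$ had a combing by geodesics with constant $K$, then its paths to $x_k$
and $y_k$ would be at Hausdorff distance at most $4K$. This is false for large
$k$, and Theorem~\ref{thm:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
All the braids considered lie in $B_4$, so by Lemma~\ref{lem:convex} their
geodesics involve only $\s_1$, $\s_2$ and $\s_3$.

(i) For $k\geq 2$ put
\[
a_k=\s_1^{-1}\s_3^{-1}\s_2^3\,\s_1^k\s_3^k,\qquad
b_k=\s_2\s_1\s_3\s_2^4\,\s_1^k\s_3^k .
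\]
Conjugation by the half twist $\Delta_4=\s_1\s_3\s_2\s_1\s_3\s_2$ fixes $\s_2$
and interchanges $\s_1$ and $\s_3$. Hence
$a_k\Delta_4=\s_1^{-1}\s_3^{-1}\Delta_4\,\s_2^3\s_3^k\s_1^k=b_k$, and
$d(a_k,b_k)\leq 6$.

Let $L$ be a set of geodesics that contains exactly one representative of each
braid and is closed under taking subwords. Let $v,w\in L$ represent $a_k$ and
$b_k$. At least one of $\s_1\s_3$ and $\s_3\s_1$ is not in $L$, and so is a
subword of neither $v$ nor $w$.

Suppose that $\s_3\s_1\notin L$. By Proposition~\ref{prop:four}\,(i) we have
$v=v_0\s_1^l\s_3^m$ with $m\geq k-1$, where the last $m$ letters are crossings
of strands $1$ and $3$. Since $e_{13}(a_k)=e_{24}(a_k)=k$, the element
$g=v_0\s_1^l$ of $P(v)$ satisfies
\[
e_{24}(g)=k,\qquad e_{13}(g)\leq 1 .
\]
By Proposition~\ref{prop:four}\,(ii), $w$ is the word that defines $b_k$. Its
final $\s_1^k$ twists strands $1$ and $3$, and its final $\s_3^k$ twists strands
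$2$ and $4$. Each of these pairs has crossed once, positively, before that. So
every $h\in P(w)$ satisfies
\[
e_{24}(h)\leq 1\quad\text{or}\quad e_{13}(h)=k+1 .
\]
By \eqref{eq:lipschitz}, $d(g,h)\geq k-1$ for all $h\in P(w)$. If instead
$\s_1\s_3\notin L$, then the same argument applies with $\s_1$ and $\s_3$
interchanged, and with $e_{13}$ and $e_{24}$ interchanged. Since $k$ is
arbitrary, $L$ is not a combing.

(ii) Let $k>0$ be even and let $t=\s_1^{-1}\s_3$. Let $v$ and $w$ be any geodesics
for $\s_2^kt\s_2^k$ and $\s_2^kt^{-1}\s_2^k$. By \eqref{eq:two_sided}, the paths
$P(1,v)$ and $P(t,w)$ start within distance $2$ of each other and end within
distance $2$ of each other.

By Lemma~\ref{lem:order} there is $g\in P(1,v)$ with $e_{23}(g)=k$ and
$e_{14}(g)=0$. After the word $t$ the strands stand in the order $2,1,4,3$, and
neither of the pairs $\{2,3\}$ and $\{1,4\}$ has crossed. So for each prefix $w'$
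of $w$ we have $e_{14}(tw')=e_{23}(w')$ and $e_{23}(tw')=e_{14}(w')$. Applying
Lemma~\ref{lem:order} to $w$, we find that every $h\in P(t,w)$ satisfies
$e_{23}(h)=0$ or $e_{14}(h)=k$. Thus $d(g,h)\geq k$ for all such $h$, and no set
of geodesics is a bicombing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:artin}]
(i) A subset $T$ of the standard generators of $G$ generates a copy of the Artin
group of the corresponding subdiagram \cite{vdL}. Charney and Paris
\cite[Theorem~1.2]{CharneyParis} proved that every geodesic of $G$ representing
an element of this subgroup involves only letters from $T\cup T^{-1}$. So the
subgroup is isometrically embedded, and a combing or bicombing of $G$ by
geodesics restricts to one of the subgroup. Uniqueness of representatives and
closure under subwords pass to the restriction. The Artin groups of types $A_5$
and $A_3$ are $B_6$ and $B_4$, so the two theorems apply.

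(ii) One implication is contained in (i). For the other, suppose that the
diagram is simply laced and has no subdiagram of type $A_3$. A connected graph
with no induced path on three vertices is complete. So $G$ is a direct product
$G_1\times\cdots\times G_r$, in which each factor is infinite cyclic or has all
its labels equal to $3$. Each factor is shortlex automatic over its standard
generators by \cite{HR12}; let $L_i$ be its shortlex language. Order the letters
of $G$ so that those of $G_i$ precede those of $G_{i+1}$. The shortlex language
of $G$ is then the regular language $L_1\cdots L_r$. Right multiplication by a
letter changes only one factor of such a word, and changes the length of that
factor by at most $1$. So the synchronous fellow traveller property passes from
the $L_i$ to $L_1\cdots L_r$.
\end{proof}

It remains to describe the geodesics for $x_k$, $y_k$, $a_k$ and $b_k$.

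\begin{proposition}
\label{prop:x}
Let $k\geq 1$, and let $v$ be a geodesic of $B_6$ for $x_k$. Then there is
$g\in P(v)$ with $\rho(g)=k$ and $\beta(g)\leq 27$.
\end{proposition}
\begin{proof}
Since $\rho(x_k)=k$ and $\beta(x_k)=N$, the word $v$ has at least $k$ red
crossings and at least $N$ blue ones. By Lemma~\ref{lem:phases}\,(i), some phase
has width $0$. The initial and final states have widths $2$ and $4$, and each
mixed crossing changes the width by $1$. So $v$ has at least $6$ mixed
crossings.

As $|v|\leq k+N+6$, all three bounds are attained. Hence the red and blue
crossings are all positive, and the seven phases have widths
\[
2,\ 1,\ 0,\ 1,\ 2,\ 3,\ 4 .
\]
The blue word of $v$ is a positive word for the braid $V'$, so it equals $V'$ by
rigidity.

All the red crossings lie in the third phase. None of the first three states is
open: the state $(0,4)$ has width $4$, and it takes at least four mixed
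crossings to reach $(0,0)$ or $(4,4)$ from $(1,3)$. By
Lemma~\ref{lem:phases}\,(ii), the first three phases contain at most $27$ blue
crossings. So we may take $g$ to be the prefix of $v$ that ends with the third
phase.
\end{proof}

\begin{proposition}
\label{prop:y}
Let $k\geq 7$, and let $w$ be a geodesic of $B_6$ for $y_k$. Then every
$h\in P(w)$ satisfies $\rho(h)=0$ or $\beta(h)\geq N-9$.
\end{proposition}
\begin{proof}
We first check that the word defining $y_k$ is coherent. After its prefix
$\s_1^{-1}\s_5$ the strands stand in the order $2,1,3,4,6,5$, and after
$\s_1^{-1}\s_5V$ they stand in the order $2,3,6,4,1,5$. So its six mixed
crossings involve the pairs
\[
\{1,2\},\ \{5,6\},\ \{2,3\},\ \{2,6\},\ \{1,5\},\ \{4,5\},
\]
which are distinct. Its other crossings are positive, so it is coherent.

By Lemma~\ref{lem:coherent}, $w$ has exactly six mixed crossings, and its red and
blue crossings are positive. As before, its blue word is $V'$. There are seven
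phases and $N>63$ blue crossings, so by Lemma~\ref{lem:phases}\,(ii) some phase
has an open state.

To pass from the initial state $(1,3)$ to the final state $(2,2)$ by way of
$(0,0)$ or $(4,4)$ takes at least eight mixed crossings. So the open state is
$(0,4)$. Since only six mixed crossings are available, the seven phases have
widths
\[
2,\ 3,\ 4,\ 3,\ 2,\ 1,\ 0 .
\]
All the red crossings therefore lie in the last phase. Its state $(2,2)$ is not
open, so it contains at most $9$ blue crossings. Thus a prefix of $w$ that
contains a red crossing contains at least $N-9$ blue ones.
\end{proof}

\begin{proposition}
\label{prop:four}
Let $k\geq 2$.
\begin{itemize}
\item[(i)] Every geodesic of $B_4$ for $a_k$ has a suffix that is a positive word
in $\s_1$ and $\s_3$, containing each of them at least $k-1$ times. In this
suffix $\s_1$ crosses strands $2$ and $4$, and $\s_3$ crosses strands $1$
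and $3$.
\item[(ii)] The geodesics of $B_4$ for $b_k$ are the words $\s_2z\s_2^4z'$, where
$z$ is $\s_1\s_3$ or $\s_3\s_1$, and $z'$ is a rearrangement of
$\s_1^k\s_3^k$. In both $z$ and $z'$, the letter $\s_1$ crosses strands $1$ and
$3$, and the letter $\s_3$ crosses strands $2$ and $4$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) In the word defining $a_k$, the pairs $\{1,2\}$ and $\{3,4\}$ cross once
each, negatively. Then $\{1,4\}$ crosses three times, $\{2,4\}$ crosses $k$ times
and $\{1,3\}$ crosses $k$ times, all positively. So the word is coherent.
Deleting one strand from it gives the following words.
\[
\begin{array}{c|c|c}
I & a_k|_I & \text{pair crossed by the last $k$ letters}\\ \hline
\{1,2,3\} & \s_1^{-1}\s_2^k & \{1,3\}\\
\{1,3,4\} & \s_2^{-1}\s_1^3\s_2^k & \{1,3\}\\
\{1,2,4\} & \s_1^{-1}\s_2^3\s_1^k & \{2,4\}\\
\{2,3,4\} & \s_2^{-1}\s_1^k & \{2,4\}
\end{array}
\]
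Let $v$ be a geodesic for $a_k$. By Lemma~\ref{lem:coherent}, each $v|_I$ has
the same length as $a_k|_I$. By Lemma~\ref{lem:three}, the two words have the
same last $k-1$ letters. They also induce the same permutation, so those letters
of $v|_I$ cross the pair shown in the table.

Call a crossing \emph{transverse} if it involves one strand from $\{1,3\}$ and
one from $\{2,4\}$. The first two rows show that the last $k-1$ crossings of
strands $1$ and $3$ in $v$ come after every transverse crossing. The last two
rows show the same for strands $2$ and $4$. Consider the suffix of $v$ that
follows its last transverse crossing. Throughout this suffix, strands $2$ and $4$
occupy positions $1$ and $2$ in some order, because they do so at the end. Its
letters are positive by Lemma~\ref{lem:coherent}, so it has the required form.

(ii) The word defining $b_k$ is positive, so by Lemma~\ref{lem:coherent} the
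geodesics for $b_k$ are its positive representatives. The listed words all
represent $b_k$. None of them has a subword $\s_i\s_j\s_i$ with $|i-j|=1$, and
the list is closed under exchanging adjacent letters $\s_1$ and $\s_3$. By
Garside's theorem the list is complete.

Finally, the strands stand in the order $1,3,2,4$ after the first letter, and in
the order $3,1,4,2$ after the prefix $\s_2z\s_2^4$. This gives the last
assertion.
\end{proof}

\end{document}
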